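# On the strong subadditivity of quantum algorithmic entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gács's quantum algorithmic entropy is strongly subadditive up to an additive constant independent of the dimension. This answers a question he raised in 2001. The same precision holds for every linear inequality with computable coefficients satisfied by the von Neumann entropy. The main step is a dimension-free maximal version of the monotonicity of relative entropy.

## 1. Introduction

Kolmogorov complexity assigns an entropy to a single object, and it obeys many of the laws of Shannon entropy. Gács [G2] extended it to quantum states by means of a universal semicomputable density matrix. He showed that the resulting entropy is subadditive and agrees with the von Neumann entropy on computable states, both up to additive constants. At the end of his paper he asked whether it is strongly subadditive (his term is "strong superadditivity"), as the von Neumann entropy is by the theorem of Lieb and Ruskai [LR]. The theory has since been studied in infinite dimensions [BOD], [T]. Epstein [E] obtained an addition inequality for product states, and conservation laws for another notion of mutual information. We know of no answer to Gács's question in the literature. In this note we answer it affirmatively, with a constant error term.

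We begin with the definitions. Logarithms are natural, and $H(a)=-\operatorname{Tr}a\log a$ for a positive matrix $a$. Fix $k\ge1$. For a nonempty $I\subset\{1,\dots,k\}$ let $\mathcal H_I=(\mathbb C^N)^{\otimes I}$. The dimension $N$ is a parameter, usually omitted from the notation, and **no constant depends on $N$**. Operators on $\mathcal H_I$ act on the whole tensor product in the usual way, and $\rho_I$ denotes the partial trace of $\rho$ onto $\mathcal H_I$.

A matrix is *elementary* if its entries are algebraic. A family of matrices indexed by $N$ is *lower semicomputable* if it is the limit of an increasing sequence of elementary matrices whose $t$-th term is computable from $(N,t)$. Upper semicomputability is defined with decreasing sequences. By [G2], there is a lower semicomputable family $\mu_I\ge0$ on $\mathcal H_I$, with $\operatorname{Tr}\mu_I\le1$, which is *universal*: every other such family $\nu$ satisfies $c\nu\le\mu_I$ for some $c>0$. The complexity operator and the algorithmic entropy of a state $\rho$ on $\mathcal H_I$ are
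$$\kappa_I=-\log\mu_I,\qquad \overline H(\rho)=\operatorname{Tr}\rho\,\kappa_I .$$
Since the logarithm is operator monotone, another choice of $\mu_I$ changes $\kappa_I$ by an operator bounded uniformly in $N$. On basis vectors, $\overline H$ is the prefix complexity $K(\,\cdot\,|N)$, up to the choice of unit and an additive constant.

For comparison, here is what happens for strings.

**The classical case.**

(i) *$K(x,y,z)+K(y)\le K(x,y)+K(y,z)+O(1)$.*

(ii) *A linear inequality holds for Shannon entropy if and only if it holds for the complexities of strings of length $n$ with an error $O(\log n)$.*

Statement (ii) is due to Hammer, Romashchenko, Shen and Vereshchagin [HRSV]. Statement (i) follows from the Levin–Gács formula $K(x,y)=K(y)+K(x\,|\,y,K(y))+O(1)$, see [G1]. This formula conditions on a string and on the exact value of its complexity, and neither operation is available for a part of an entangled state.

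Our main result is the following.

**Theorem 1.** *Let $(c_I)$ be computable real numbers, for instance rational ones. The following are equivalent.*

(i) *$\sum_I c_IH(\rho_I)\ge0$ for every state $\rho$ of $k$ finite-dimensional systems.*

(ii) *There is a constant $C$ such that $\sum_Ic_I\kappa_I\ge-C$ for all $N$.*

(iii) *$\sum_Ic_I\kappa_I\ge-o(\log N)$ as $N\to\infty$.*

Thus an inequality which holds with an error sublinear in the number of qubits already holds with a bounded error. Combining Theorem 1 with [LR], we get the answer to Gács's question.

**Corollary 2 (Strong subadditivity).** *There is a constant $C$ such that $\kappa_{123}+\kappa_2\le\kappa_{12}+\kappa_{23}+C$. Equivalently, for all $N$ and all states $\rho$ on $(\mathbb C^N)^{\otimes3}$,*
$$\overline H(\rho)+\overline H(\rho_2)\le\overline H(\rho_{12})+\overline H(\rho_{23})+C.\tag{SSA}$$

The difficulty is that an algorithm sees only an increasing sequence of non-commuting approximations of the universal matrix. The states on which it finds the inequality violated belong to different stages of this sequence, and all the stages must be controlled at once. This is a problem about maximal inequalities, with no computability in it.

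To state it, let $\rho_1,\dots,\rho_n\in M_d$ be positive matrices whose sum $\rho$ has trace 1. We call $\rho_\bullet=(\rho_t)$ a *decomposition*. Let $X_1\le\dots\le X_n$ be positive definite with $\operatorname{Tr}X_n\le1$. Put
$$D(\rho_\bullet\|X_\bullet)=-H(\rho)-\sum_{t=1}^n\operatorname{Tr}\rho_t\log X_t .$$
For $n=1$ this is the relative entropy. In general it is at least $D(\rho\|X_n)$, so it is nonnegative.

**Theorem 3 (Maximal monotonicity inequality).** *There is an absolute constant $C$ such that, for all $\rho_\bullet$ and $X_\bullet$ as above and every positive trace-preserving map $\Phi$ between matrix algebras with $\Phi(1)$ invertible,*
$$D(\Phi\rho_\bullet\|\Phi X_\bullet)\le C\big(1+D(\rho_\bullet\|X_\bullet)\big).$$

For $n=1$ the monotonicity theorem [Li], [MR] gives this without loss. Applying that theorem to each $t$ separately gives an error of up to $\log n$. The content of Theorem 3 is that $C$ depends neither on $n$ nor on the dimensions.

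Section 2 contains two lemmas on monotone sequences of matrices. The first rests on the boundedness of the triangular projection on the Schatten class $S^4$. Theorem 3 is proved in section 3 and Theorem 1 in section 4. In the last section we derive a Kraft inequality characterization of $\kappa$ and a law of conservation of information.

## 2. Monotone sequences and triangular projection

In this section and the next, $C$ denotes absolute constants and $\|\cdot\|_p$ is the Schatten norm. For an increasing sequence $(Z_t)$ we write $dZ_t=Z_t-Z_{t-1}$, with $Z_0=0$. We use freely the operator monotonicity of $\log x$, $-1/x$ and $x/(1+x)$.

A *test* is a sequence $P=(P_t)$ in $M_d$ with $1\ge P_1\ge\dots\ge P_n\ge0$. Every test has a Naimark dilation. Put $P_0=1$ and $P_{n+1}=0$, and define an isometry $J:\mathbb C^d\to\bigoplus_{u=0}^n\mathbb C^d$ by
$$J\xi=\big((P_u-P_{u+1})^{1/2}\xi\big)_{0\le u\le n}.$$
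If $p_t$ is the projection onto the summands with $u\ge t$, then
$$P_t=J^*p_tJ.\tag{1}$$

Consider block rows $U=[U_1,\dots,U_n]$ with $U_t\in M_d$. These are $d\times nd$ matrices, and they form a Hilbert space for $\langle U,V\rangle=\operatorname{Tr}U^*V$. The algebra $M_d$ acts on them by left multiplication. A test acts as the positive contraction
$$\mathbf PU=[P_1U_1,\dots,P_nU_n].$$
By (1), $\mathbf PU=J^*[p_1JU_1,\dots,p_nJU_n]$, and the last bracket is the block lower triangular part of $JU$. The block triangular projection is bounded on $S^4$ by an absolute constant, whatever the number and size of the blocks [GK]. Hence
$$\|\mathbf PU\|_4\le C\|U\|_4 .\tag{2}$$
Junge and Xu [JX, Lemma 8] use this identification of truncated columns with a triangular projection in the opposite direction, to bound from below the constants in the non-commutative Stein and Doob inequalities.

With a decomposition $\rho_\bullet$ we associate the row $W=[\rho_1^{1/2},\dots,\rho_n^{1/2}]$. Then
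$$WW^*=\rho,\qquad \langle W,\mathbf PW\rangle=\sum_t\operatorname{Tr}\rho_tP_t .$$
The next lemma says that, when evaluated at $W$, a test almost commutes with slowly varying functions of $\log\rho$. Its use is modelled on the IMS localization formula for Schrödinger operators [CFKS].

**Lemma 4.** *Assume that $\rho$ is invertible. Let $P(y)$, $y\in\mathbb R$, be a continuous family of tests. Let $\varphi$ be a real Lipschitz function with $\varphi'\in L^2(\mathbb R)$, and put $\varphi_y=\varphi(\log\rho-y)$. Then*
$$\int_{\mathbb R}\Big|\operatorname{Re}\langle\varphi_y^2W,\mathbf P(y)W\rangle-\langle\varphi_yW,\mathbf P(y)\varphi_yW\rangle\Big|\,dy\le C\int_{\mathbb R}\varphi'^2 .$$

*Proof.* For $l\in\mathbb Z$ let $Q_l=1_{[l,l+1)}(\log\rho)$ and $w_l=\operatorname{Tr}\rho Q_l$, so that $\sum_l w_l=1$. We have
$$\|Q_lW\|_{4/3}^{4/3}=\operatorname{Tr}Q_l\rho^{2/3}\le e^{-l/3}w_l,\qquad\|Q_mW\|_4^4=\operatorname{Tr}Q_m\rho^2\le e^{m+1}w_m .$$
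For $l\ge m$, any test $P$ and $a,b\in M_d$, Hölder's inequality and (2) therefore give
$$|\langle aQ_lW,\mathbf PbQ_mW\rangle|\le C\|aQ_l\|\,\|bQ_m\|\,e^{-|l-m|/4}(w_l+w_m).\tag{3}$$
Since $\mathbf P$ is selfadjoint, (3) also holds for $l<m$.

The expression between the absolute value signs in the lemma equals $\frac12\sum_{l,m}E_{lm}(y)$, where
$$E_{lm}(y)=\big\langle Q_lW,\,[\varphi_y,[\varphi_y,\mathbf P(y)]]\,Q_mW\big\rangle .$$
In this double commutator we may replace $\varphi_y$ by $g=\varphi_y-\varphi(l-y)$. Let $\Delta$ be the interval $[\min(l,m),\max(l,m)+1]$. By the Cauchy–Schwarz inequality,
$$\max\big(\|gQ_l\|^2,\|gQ_m\|^2\big)\le|\Delta|\int_{\Delta-y}\varphi'^2 .$$
Apply (3) to the three terms of $g^2\mathbf P-2g\mathbf Pg+\mathbf Pg^2$ and integrate in $y$. This gives
$$\int|E_{lm}(y)|\,dy\le C(|l-m|+1)^2e^{-|l-m|/4}(w_l+w_m)\int\varphi'^2 .$$
It remains to sum over $l$ and $m$. ∎

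**Lemma 5.** *Let $Z_1\le\dots\le Z_n$ be positive definite and let $\sigma$ be a nonzero positive matrix. Then*
$$\sum_t\operatorname{Tr}\,dZ_t\big(\log(Z_t+\sigma)-\log Z_t\big)\le2\,(\operatorname{Tr}Z_n\operatorname{Tr}\sigma)^{1/2}.$$

*Proof.* For $Z\ge0$ put
$$\Psi(Z)=H(Z)+H(\sigma)-H(Z+\sigma)=-D(Z\|Z+\sigma)-D(\sigma\|Z+\sigma),$$
where $D(a\|b)=\operatorname{Tr}a(\log a-\log b)$. By joint convexity of relative entropy, $\Psi$ is concave. Its gradient at a positive definite $Z$ is $\log(Z+\sigma)-\log Z$. So the $t$-th term of the sum is at most $\Psi(Z_t)-\Psi(Z_{t-1})$. As $\Psi(0)=0$, the sum is at most $\Psi(Z_n)$.

Let $z=\operatorname{Tr}Z_n$ and $s=\operatorname{Tr}\sigma$. Using $D(a\|b)\ge\operatorname{Tr}a\,\log(\operatorname{Tr}a/\operatorname{Tr}b)$ and $\log(1+x)\le\sqrt x$, we get
$$\Psi(Z_n)\le z\log(1+s/z)+s\log(1+z/s)\le2\sqrt{zs}.\qquad ∎$$

## 3. Proof of Theorem 3

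Fix $\rho_\bullet$ and $X_\bullet$, and write $D=D(\rho_\bullet\|X_\bullet)$. The *cost* of a test $P$ is $\sum_t\operatorname{Tr}P_t\,dX_t$. Put
$$\beta(\varepsilon)=\sup\Big\{\sum_t\operatorname{Tr}\rho_tP_t:\ P\text{ is a test of cost at most }\varepsilon\Big\},$$
$$\varepsilon_j=e^{-2^j},\qquad\Sigma=\sum_{j\ge0}2^j\beta(\varepsilon_j).$$
We will show that $1+D$ and $1+\Sigma$ are comparable. For $n=1$, an exact formula for the relative entropy in terms of tests was found by Frenkel [F].

**Lemma 6.** $D\le8\Sigma+20$.

*Proof.* Fix $\varepsilon\in(0,1)$ and write $W_t=\rho_t^{1/2}$. Let $V=[V_1,\dots,V_n]$ minimize $\|W-V\|_2^2$ under the constraints
$$R_t:=\sum_{u\le t}V_uV_u^*\le\varepsilon^{-1}X_t\qquad(1\le t\le n),$$
and let $m$ be the minimum. Since $V=0$ is feasible, $m\le1$ and so $\|V\|_2\le2$. We claim that
$$m\le\beta(\varepsilon).\tag{4}$$

The problem is convex and $V=0$ is strictly feasible. Hence there are Lagrange multipliers $\Lambda_t\ge0$ (see [BV, §5.9]) such that, with $M_t=\sum_{u\ge t}\Lambda_u$,
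$$m=\sum_t\min_{U\in M_d}\big(\|W_t-U\|_2^2+\operatorname{Tr}U^*M_tU\big)-\varepsilon^{-1}\sum_t\operatorname{Tr}M_t\,dX_t .$$
The inner minimum is attained at $U=(1+M_t)^{-1}W_t$. It equals $\operatorname{Tr}\rho_tP_t$, where $P_t=M_t(1+M_t)^{-1}$. Since $(M_t)$ decreases, $P$ is a test. Since $P_t\le M_t$,
$$0\le m\le\sum_t\operatorname{Tr}\rho_tP_t-\varepsilon^{-1}\sum_t\operatorname{Tr}P_t\,dX_t .$$
The first sum is at most 1, so $P$ has cost at most $\varepsilon$. This proves (4).

Now take $\varepsilon=\varepsilon_j$ and put
$$L_{j,t}=\log(X_t+\varepsilon_{j+2}\rho)-\log(X_t+\varepsilon_{j+3}\rho).$$
Then $0\le L_{j,t}\le2^{j+2}$. Let $\sigma=\varepsilon_{j+2}\rho=\varepsilon^4\rho$ and $Z_t=X_t+\varepsilon^{3/2}R_t$. We have $X_t\le Z_t\le(1+\varepsilon^{1/2})X_t$, whence
$$L_{j,t}\le\log(Z_t+\sigma)-\log Z_t+\varepsilon^{1/2}.$$
Also $V_tV_t^*\le\varepsilon^{-3/2}dZ_t$ and $\operatorname{Tr}Z_n\le2$. By Lemma 5,
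$$\sum_t\|L_{j,t}^{1/2}V_t\|_2^2\le\varepsilon^{-3/2}\cdot2\sqrt{2\varepsilon^4}+4\varepsilon^{1/2}\le7\varepsilon^{1/2}.$$
Writing $W_t=V_t+(W_t-V_t)$ and using (4), we obtain
$$\sum_t\operatorname{Tr}\rho_tL_{j,t}\le14\,\varepsilon_j^{1/2}+2^{j+3}\beta(\varepsilon_j).\tag{5}$$

Finally, $\sum_{j\ge0}L_{j,t}=\log(X_t+e^{-4}\rho)-\log X_t$. For a scalar $\delta$ with $0<\delta\le X_1$,
$$\sum_t\operatorname{Tr}\rho_t\log(X_t+e^{-4}\rho)\ge\operatorname{Tr}\rho\log(\delta+e^{-4}\rho)\ge-H(\rho)-4.$$
Thus $D\le4+\sum_{j,t}\operatorname{Tr}\rho_tL_{j,t}$. We conclude by (5), since $14\sum_j\varepsilon_j^{1/2}\le16$. ∎

For the converse we dominate a test of small cost by resolvents of $X_t$, with an error that does not depend on $t$. The Cholesky factor below plays the role of the outer functions used to truncate analytic functions; see [Bo] for this device and [P] for triangular matrices.

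**Lemma 7.** *Let $P$ be a test of cost at most $\varepsilon$. There is a continuous family of positive matrices $(B_s)_{s>0}$ such that*
$$P_t\le4s(s+X_t)^{-1}+B_s\quad\text{for all }s,t,\qquad\int_0^\infty\operatorname{Tr}B_s\,ds\le2\varepsilon .$$

*Proof.* We use the dilation (1). Put $Y_t=JX_tJ^*$ and $\omega=\sum_up_u\,dY_u\,p_u$. Then $\operatorname{Tr}\omega\le\varepsilon$. Since $p_tp_u=p_t$ for $u\le t$,
$$p_tY_tp_t\le p_t\,\omega\,p_t .\tag{6}$$

Fix $s>0$ and let $Z=\max(1,\omega/s)$, in the sense of functional calculus. Then $1+\omega/s\le2Z$. Write $Z^{-1}=\Gamma\Gamma^*$, where $\Gamma$ is lower triangular with positive diagonal in a basis ordered according to the summands. Then $\Gamma$ is a contraction, $\Gamma^*Z\Gamma=1$ and $\Gamma p_t=p_t\Gamma p_t$. Moreover,
$$\|1-\Gamma\|_2^2\le2\sum_i(1-\Gamma_{ii})\le-2\sum_i\log\Gamma_{ii}=\log\det Z=\operatorname{Tr}\log^+(\omega/s).\tag{7}$$

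By (6),
$$(\Gamma p_t)^*(1+Y_t/s)(\Gamma p_t)\le2p_t\Gamma^*Z\Gamma p_t\le2 .$$
This means that $\|(1+Y_t/s)^{1/2}\Gamma p_t\|^2\le2$, or equivalently $\Gamma p_t\Gamma^*\le2(1+Y_t/s)^{-1}$. Since $p_t=\Gamma p_t+(1-\Gamma)p_t$, we deduce
$$p_t\le4(1+Y_t/s)^{-1}+2(1-\Gamma)(1-\Gamma)^* .$$
Compress this inequality by $J$. We have $J^*(1+Y_t/s)^{-1}J=s(s+X_t)^{-1}$, so the first assertion holds with $B_s=2J^*(1-\Gamma)(1-\Gamma)^*J$. The second follows from (7) and $\int_0^\infty\log^+(\lambda/s)\,ds=\lambda$. ∎

**Lemma 8.** $\Sigma\le C(1+D)$.

*Proof.* As functions of $\rho_\bullet$, $D$ is continuous and $\Sigma$ is lower semicontinuous. So we may assume that $\rho$ is invertible.

Let $\chi(x)=\cos(\frac\pi2\log_2x)$ on $[\frac12,2]$ and $\chi=0$ elsewhere. Put $\varphi_j(x)=\chi(2^{-j}x)$ for $j\ge1$. Let $\varphi_0=1$ on $(-\infty,1]$ and $\varphi_0=\chi$ on $[1,\infty)$. Then
$$\sum_{j\ge0}\varphi_j^2=1,\qquad\int\varphi_j'^2\le C2^{-j},\qquad\varphi_j=0\ \text{ on }[2^{j+1},\infty).$$
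Write $\varphi_{j,y}=\varphi_j(\log\rho-y)$. For each real $y$, the sequence $F_t(y)=e^y(e^y+X_t)^{-1}$ is a test. We first show that
$$\sum_{j\ge1}D_j\le D+C,\qquad\text{where }\ D_j=\int\langle\varphi_{j,y}W,\mathbf F(y)\varphi_{j,y}W\rangle\,dy.\tag{8}$$

The identity $-\log x=\int\big(e^y(e^y+x)^{-1}-1_{y>0}\big)\,dy$ gives
$$D+H(\rho)=\int\big(\langle W,\mathbf F(y)W\rangle-1_{y>0}\big)\,dy .$$
Insert $\sum_j\varphi_{j,y}^2=1$ in front of the first $W$ and apply Lemma 4 to each $\varphi_j$. The errors are summable in $j$, so
$$D+H(\rho)\ge\int\big(\langle\varphi_{0,y}W,\mathbf F(y)\varphi_{0,y}W\rangle-1_{y>0}\big)\,dy+\sum_{j\ge1}D_j-C .$$
Since $F_t(y)\ge1-e^{-y}X_n$, the remaining integrand is at least
$$\Big(\operatorname{Tr}\rho\,1_{(-\infty,y)}(\log\rho)-1_{y>0}\Big)-e^{-y}\operatorname{Tr}X_n\varphi_{0,y}^2\,\rho .$$
The first term has integral $H(\rho)$. The subtracted term has integral $\operatorname{Tr}X_n\int e^x\varphi_0(x)^2\,dx\le e^2$. This proves (8).

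Now fix $j\ge1$ and a test $P$ of cost at most $\varepsilon_{j+2}$. The integral $\int\varphi_{j,y}^2\,dy$ is the scalar $2^j\int\chi^2$. Apply Lemma 4 to the constant family $P$, and then Lemma 7 with $s=e^y$:
$$
\begin{aligned}
2^j\Big(\int\chi^2\Big)\langle W,\mathbf PW\rangle&\le\int\langle\varphi_{j,y}W,\mathbf P\varphi_{j,y}W\rangle\,dy+C2^{-j}\\
&\le4D_j+\int\operatorname{Tr}B_{e^y}\,\varphi_{j,y}^2\,\rho\;dy+C2^{-j}.
\end{aligned}
$$
We have $\varphi_{j,y}^2\,\rho\le e^y/\varepsilon_{j+1}$, so the last integral is at most $2\varepsilon_{j+2}/\varepsilon_{j+1}=2\varepsilon_{j+1}$. Therefore
$$2^j\beta(\varepsilon_{j+2})\le C(D_j+2^{-j}).$$
Sum over $j\ge1$ and use (8). The first three terms of $\Sigma$ contribute at most 7. ∎

*Proof of Theorem 3.* Let $\beta'$ and $\Sigma'$ be the quantities attached to $\Phi\rho_\bullet$ and $\Phi X_\bullet$. The adjoint $\Phi^*$ is positive and unital. So if $P$ is a test on the output space, then $(\Phi^*P_t)$ is a test on the input space, with the same cost and the same value. Hence $\beta'\le\beta$. By Lemmas 6 and 8,
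$$D(\Phi\rho_\bullet\|\Phi X_\bullet)\le8\Sigma'+20\le8\Sigma+20\le C(1+D).\qquad ∎$$

**Remark.** The multiplicative constant cannot be replaced by 1, even for diagonal matrices. Take $d=n$, $\Phi=\operatorname{Tr}$, $\rho_t=e_{tt}/n$ and $X_t=\delta+\sum_{u\le t}e^{u-n-1}e_{uu}$, with $\delta>0$ small. Then $D\le\frac{n+1}2-\log n$, whereas $D(\Phi\rho_\bullet\|\Phi X_\bullet)\ge\frac{n-1}2$.

## 4. Proof of Theorem 1

Let $d=N^k$. Let $\mu$ be universal on the whole tensor product, and let $\mu(t)$, $t\ge1$, be its increasing positive elementary approximations. Replacing $\mu(t)$ by $\frac12(\mu(t)+1/d)$, we may assume that they are invertible.

As observed in [G2], the partial trace of $\mu$ onto $\mathcal H_I$ is universal. Indeed, $\mu$ dominates a multiple of $\nu\otimes e_{11}$ for every lower semicomputable $\nu\ge0$ on $\mathcal H_I$ of trace at most 1. So we may take $\mu_I$ to be this partial trace.

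The following lemma is the link between section 3 and computability. Its proof is a waiting strategy of a kind common in algorithmic information theory (cf. [MMSV]).

**Lemma 9.** *Let $\Theta(t)$ be Hermitian $d\times d$ matrices whose entries are computable uniformly in $(N,t)$, and which converge to $\Theta$ as $t\to\infty$. Suppose that there is a constant $a>0$ such that, for all $N$, all $t_1\le\dots\le t_n$ and all decompositions $\rho_\bullet$,*
$$\sum_i\operatorname{Tr}\rho_i\Theta(t_i)\ge-a\big(1+D(\rho_\bullet\|X_\bullet)\big),\qquad\text{where }X_i=\mu(t_i).\tag{9}$$
*Then $\Theta\ge-C$ for a constant $C$ independent of $N$.*

*Proof.* For each pair of positive integers $(N,E)$, run the following procedure. Start with $\nu_0=1/d$ and $t_0=1$. At step $i=1,\dots,d$, search for an integer $t_i\ge t_{i-1}$ and an elementary rank one projection $q_i$ such that
$$\operatorname{Tr}q_i\Theta(t_i)<-E\qquad\text{and}\qquad\mu(t_i)-E^{-3}\nu_{i-1}\ \text{ is positive definite}.\tag{10}$$
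Both conditions are semidecidable, so such a pair is found whenever one exists. In that case put $\nu_i=\nu_{i-1}+q_i/d$ and go to the next step. A search may also run forever.

Let $\nu^E$ be the last matrix produced. It has trace at most 2, and it is lower semicomputable uniformly in $(N,E)$. Hence $\sum_E\nu^E/(4E^2)$ is lower semicomputable and has trace at most 1. By universality there is $c>0$ such that
$$\mu\ge cE^{-2}\nu^E\qquad\text{for all }N,E.$$

Let $E>1/c$, and suppose that for some $N$ the matrix $\Theta$ has an eigenvalue less than $-E$. Whenever the procedure reaches step $i$, the matrix $\mu-E^{-3}\nu_{i-1}$ is positive definite. So (10) holds for a suitable $q_i$ and all large $t_i$. Therefore all $d$ steps are completed.

Put $\rho_i=q_i/d$ and $X_i=\mu(t_i)$. Then $\rho_\bullet$ is a decomposition of a state $\rho$. Since $\rho_i\le\nu_0$, we have $\nu_i\le2\nu_{i-1}\le2E^3X_i$. Also
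$$\sum_i\operatorname{Tr}\rho_i\log(\nu_i+\rho)\ge\operatorname{Tr}\rho\log(1/d+\rho)\ge-H(\rho).$$
Apply Lemma 5 with $Z_i=\nu_i$ and $\sigma=\rho$, noting that $\rho_i\le dZ_i$. We get
$$D(\rho_\bullet\|X_\bullet)\le\log(2E^3)+\sum_i\operatorname{Tr}\rho_i\big(\log(\nu_i+\rho)-\log\nu_i\big)\le\log(2E^3)+3 .$$
Together with (9) and (10), this gives $E<a(4+\log(2E^3))$. That is false when $E$ is large, independently of $N$. ∎

*Proof of Theorem 1.* Assume (i). The matrices
$$\Theta(t)=-\sum_Ic_I\log\mu(t)_I$$
are uniformly computable and converge to $\sum_Ic_I\kappa_I$. Let $\rho_\bullet$ be a decomposition of $\rho$, let $X_i=\mu(t_i)$ with $t_1\le\dots\le t_n$, and write $D=D(\rho_\bullet\|X_\bullet)$. Let $D_I$ be the corresponding quantity for the partial traces of $\rho_\bullet$ and $X_\bullet$ onto $\mathcal H_I$. By definition,
$$\sum_i\operatorname{Tr}\rho_i\Theta(t_i)=\sum_Ic_IH(\rho_I)+\sum_Ic_ID_I .$$
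The first sum on the right is nonnegative by (i). By Theorem 3, $0\le D_I\le C(1+D)$. Thus (9) holds, and Lemma 9 gives (ii).

Clearly (ii) implies (iii). Assume (iii), and let $\rho$ be an invertible elementary state on $(\mathbb C^m)^{\otimes k}$ with $m\ge2$. For $N=m^n$, regard $\rho^{\otimes n}$ as a state on $(\mathbb C^N)^{\otimes k}$. It is computable from $N$, so $\mu_I\ge c\,\rho_I^{\otimes n}$ for some $c>0$ independent of $n$. Since also $\operatorname{Tr}\mu_I\le1$,
$$nH(\rho_I)\le\overline H(\rho_I^{\otimes n})\le nH(\rho_I)-\log c .$$
Evaluate (iii) in the state $\rho^{\otimes n}$, divide by $n$ and let $n\to\infty$. This gives (i) for $\rho$. Every $k$-partite state embeds in some $(\mathbb C^m)^{\otimes k}$, so the general case follows by continuity. ∎

## 5. Kraft's inequality and conservation of information

Prefix complexity is, up to a constant, the least upper semicomputable function satisfying Kraft's inequality. The operator analogue does not follow formally from the universality of $\mu$, because the exponential is not operator monotone. It does follow from Lemma 9.

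**Corollary 10.** *Let $G$ be an upper semicomputable family of Hermitian matrices on $\mathbb C^N$ with $\operatorname{Tr}e^{-G}\le1$. Then $-\log\mu\le G+C$, with $C$ independent of $N$.*

*Proof.* Let $G(t)$ be the approximations decreasing to $G$, and put $\Theta(t)=G(t)+\log\mu(t)$. For every state $\rho$ we have $\operatorname{Tr}\rho G-H(\rho)=D(\rho\|e^{-G})\ge0$. Hence
$$\sum_i\operatorname{Tr}\rho_i\Theta(t_i)\ge\operatorname{Tr}\rho G-H(\rho)-D(\rho_\bullet\|X_\bullet)\ge-D(\rho_\bullet\|X_\bullet),$$
and Lemma 9 applies. ∎

Gács also asked in [G2] for a quantum form of Levin's principle [Le] that computable random processing cannot increase information. For a state $\rho$ on $\mathbb C^N\otimes\mathbb C^N$ put
$$\overline I(\rho)=\overline H(\rho_1)+\overline H(\rho_2)-\overline H(\rho).$$
Call a family of channels $\Phi$ on $M_N$ *computable* if it has elementary Stinespring isometries $V:\mathbb C^N\to\mathbb C^N\otimes\mathbb C^{N^2}$ computable from $N$.

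**Corollary 11.** *For every computable family of channels there is a constant $C$ such that, for all $N$ and all $\rho$,*
$$\overline I\big((\Phi\otimes\mathrm{id})\rho\big)\le\overline I(\rho)+C .$$

*Proof.* We first check that a computable family of elementary isometries $U$ preserves $\overline H$ up to a constant. Let $\mu'$ and $\mu''$ be universal on the source and target spaces. Universality gives $U^*\mu''U\le C\mu'$. It also gives $\mu''\ge cU\mu'U^*+\delta(1-UU^*)$, where $c>0$ is independent of $N$ and $\delta>0$ may depend on $N$. By operator monotonicity and the operator Jensen inequality,
$$\log\mu'+\log c\le U^*(\log\mu'')U\le\log(U^*\mu''U)\le\log\mu'+\log C,$$
as claimed.

Now let $\sigma=(V\otimes1)\rho(V\otimes1)^*$, and regard the environment $\mathbb C^{N^2}$ as systems 3 and 4. By Theorem 1 and [LR],
$$\overline H(\sigma)+\overline H(\sigma_1)\le\overline H(\sigma_{134})+\overline H(\sigma_{12})+C .$$
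Up to constants, $\overline H(\sigma)=\overline H(\rho)$ and $\overline H(\sigma_{134})=\overline H(\rho_1)$. Since $\sigma_{12}=(\Phi\otimes\mathrm{id})\rho$ and $\sigma_2=\rho_2$, the assertion follows. ∎

**Remark.** Gács's other entropy, $\underline H(\rho)=-\log\operatorname{Tr}\rho\mu$, does not satisfy (SSA). Let $\rho$ be the pure state given by $2^{-1/2}(|x,1,1\rangle+|1,1,x\rangle)$, with $2\le x\le N$. Then $\underline H(\rho_{12})$ and $\underline H(\rho_{23})$ are bounded, and $\underline H(\rho_2)\ge0$. These $N-1$ vectors are orthogonal, so one of them has $\underline H(\rho)\ge\log(N-1)$.

**Problem.** We do not know whether the multiplicative constant in Theorem 3 can be taken arbitrarily close to 1, at the expense of the additive one.
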